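\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\esup}{ess\,sup}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Tail}{\mathrm{Tail}_{\infty}}
\newcommand{\pv}{\mathrm{p.v.}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dx}{\,dx}
\newcommand{\dy}{\,dy}
\newcommand{\dt}{\,dt}
\newcommand{\dmu}{\,d\mu}

\title[A direct proof of higher H\"older regularity]{A direct energy proof of higher H\"older regularity for nonlocal parabolic equations with irregular kernels}
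\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the higher H\"older regularity theorem of Byun, Kim and Kim for nonlocal parabolic equations from two energy estimates, without De Giorgi--Nash--Moser theory, comparison problems or compactness. An example shows that a uniformity condition implicit in the original proof cannot be dropped.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Overview and Main results}
This paper concerns weak solutions of
\begin{equation}\label{eq}
\partial_t u+\pv\int_{\R^n}\Phi(u(x,t)-u(y,t))\frac{A(x,y,t)}{|x-y|^{n+2s}}\dy=f\quad\text{in }\Omega_T=\Omega\times(0,T),
\end{equation}
where $s\in(0,1)$, $n\ge2$ and $\Omega\subset\R^n$ is a bounded domain. The coefficient $A$ is measurable and symmetric in $(x,y)$, $\Phi(0)=0$, and for some $\lambda\ge1$,
\begin{equation}\label{structure}
\lambda^{-1}\le A\le\lambda,\qquad \lambda^{-1}\le\frac{\Phi(\xi)-\Phi(\xi')}{\xi-\xi'}\le\lambda\quad(\xi\ne\xi').
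\end{equation}
The right-hand side satisfies, for some $q,r\in[1,\infty]$,
\begin{equation}\label{forcing}
f\in L^{q,r}_{\rm loc}(\Omega_T)=L^r_{\rm loc}(0,T;L^q_{\rm loc}(\Omega)),\qquad \gamma\coloneqq2s-\Big(\frac nq+\frac{2s}r\Big)>0.
\end{equation}

For measurable kernels, the methods of De Giorgi and Moser give H\"older continuity with a small exponent; see Kassmann \cite{K} for the elliptic case and \cite{CCV,FK} for the parabolic case. Larger exponents were obtained for the fractional $p$-Laplacian in \cite{BLS,BLStr,T} by iterating estimates for finite differences. Nowak \cite{N} treated the elliptic version of \eqref{eq} with $A$ locally close to a translation invariant coefficient, and Byun, Kim and Kim \cite[Theorem 1.2]{BKK} proved the parabolic theorem. Their proof combines local boundedness, the H\"older estimate for measurable kernels, solvability of a comparison problem, an iteration in Besov spaces for that problem, and a compactness argument.

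Other methods are available in related settings. Fern\'andez-Real and Ros-Oton \cite{FR} use blow-up and a Liouville theorem for linear elliptic equations. For nonlinear parabolic equations without coefficients, Diening, Kim, Lee and Nowak \cite{DKLN} obtain gradient estimates by applying the H\"older estimate for measurable kernels repeatedly, and B\"ogelein, Liao and Stanko \cite{BLSta} by a De Giorgi iteration for difference quotients. Jesus, Sobral and Urbano \cite{JSU} and Prasad \cite{P} apply the Ishii--Lions method to translation invariant equations, starting from the known continuity of solutions. These parabolic arguments all rest on De Giorgi--Nash--Moser theory, and a perturbation step is still needed to pass from them to \eqref{eq}.

Our aim is to prove the theorem of \cite{BKK} by working with $u$ alone and staying in $L^2$ throughout. The notation below is explained in Section \ref{sec2}.

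\begin{defn*}[Local weak solution]
A function
\[
u\in L^2_{\rm loc}(0,T;W^{s,2}_{\rm loc}(\Omega))\cap L^\infty_{\rm loc}(0,T;L^1_{2s}(\R^n))\cap C_{\rm loc}(0,T;L^2_{\rm loc}(\Omega))
\]
is a local weak solution to \eqref{eq} if
\begin{equation}\label{weak}
\int ug\dx\,\Big|_{t=t_1}^{t=t_2}+\int_{t_1}^{t_2}\E_A(u,g)\dt=\int_{t_1}^{t_2}\!\!\int fg\dx\dt
\end{equation}
for $0<t_1<t_2<T$ and all $g\in W^{s,2}(\R^n)$ with compact support in $\Omega$, where
\[
\E_A(u,g)=\iint_{\R^{2n}}\Phi(u(x,t)-u(y,t))(g(x)-g(y))\frac{A(x,y,t)}{|x-y|^{n+2s}}\dx\dy .
\]
\end{defn*}
\noindent
Every local weak solution in the sense of \cite{BKK} has this property. We call $A$ \emph{$\delta$-invariant} on a cylinder $B\times I$ if there is a measurable $a:\R^n\times I\to[\lambda^{-1},\lambda]$ with
\begin{equation}\label{close}
|A(x,y,t)-a(x-y,t)|\le\delta\quad\text{for a.e. }(x,y,t)\in B\times B\times I.
\end{equation}

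\begin{thm}[Higher H\"older regularity]\label{main}
Assume \eqref{structure} and \eqref{forcing}, and let
\begin{equation}\label{alpha}
0<\alpha<\min\{2s,1\},\qquad\alpha\le\gamma .
\end{equation}
There is $\delta=\delta(n,s,q,r,\lambda,\alpha)>0$ with the following property. Let $u$ be a local weak solution to \eqref{eq} and let $Q_{\rho_0}(z_0)\Subset\Omega_T$. Suppose that for each $\tilde z\in Q_{\rho_0/2}(z_0)$ the coefficient $A$ is $\delta$-invariant on a cylinder $Q_{\rho_{\tilde z}}(\tilde z)$, where $\rho_{\tilde z}\ge\rho_*>0$. Then
\begin{equation}\label{est}
\begin{aligned}
&\|u\|_{L^\infty(Q_{\rho_0/2}(z_0))}+\rho_0^{\alpha}[u]_{C^{\alpha,\frac{\alpha}{2s}}(Q_{\rho_0/2}(z_0))}\\
&\qquad\le c\Big(\rho_0^{-\frac{n+2s}2}\|u\|_{L^2(Q_{\rho_0}(z_0))}+\Tail(u,z_0,\rho_0/2,\rho_0^{2s})+\rho_0^{\gamma}\|f\|_{L^{q,r}(Q_{\rho_0}(z_0))}\Big)
\end{aligned}
\end{equation}
with $c\equiv c(n,s,q,r,\lambda,\alpha,\rho_*/\rho_0)$. In particular, $u\in C^{\alpha,\frac{\alpha}{2s}}_{\rm loc}(\Omega_T)$ if such radii exist for all $\tilde z\in\Omega_T$ and are locally bounded away from zero.
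\end{thm}

\begin{rmk}
The range \eqref{alpha} contains the range $\alpha<\min\{\gamma,1\}$ of \cite{BKK}, and also the endpoint $\alpha=\gamma$ when $\gamma<\min\{2s,1\}$. The separate boundedness theorem for subsolutions, \cite[Theorem 1.1]{BKK}, is neither used nor reproved here.
\end{rmk}

\begin{rmk}\label{radii}
The number $\rho_*$ does not appear in the statement of \cite[Theorem 1.2]{BKK}, whose constant is said to depend on the family $\{\rho_{\tilde z}\}$. The two statements are related as follows.
\begin{enumerate}
\item The proof in \cite{BKK} covers $Q_{\rho_0/2}(z_0)$ by finitely many cylinders, each contained in some $Q_{\rho_{\tilde z}/2}(\tilde z)$, and its constant depends on the smallest radius. Such a cover provides a $\rho_*>0$, because $Q_{\theta\rho}(z)\subset Q_\rho(\tilde z)$ for $z\in Q_{\rho/2}(\tilde z)$ and some $\theta=\theta(s)>0$. So Theorem \ref{main} applies whenever that proof does. This includes the case where \eqref{close} holds in a full neighbourhood of each point, and all the examples in \cite[Remark 3]{BKK}.
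\item A backward cylinder is not a neighbourhood of its vertex, so a finite cover need not exist. If the radii are only assumed positive, the conclusion $u\in C^{\alpha,\frac\alpha{2s}}_{\rm loc}(\Omega_T)$ is \emph{false}, even for $\delta=0$; see Appendix \ref{app}.
\item With no lower bound on the radii, Theorem \ref{main} still applies with $z_0=\tilde z$, $\rho_0\le\rho_{\tilde z}$ and $\rho_*=\theta\rho_0$. It gives \eqref{est} on each of these cylinders with $c\equiv c(n,s,q,r,\lambda,\alpha)$, which also yields \cite[Corollary 5.3]{BKK}.
\end{enumerate}
\end{rmk}

\subsection{Plan of the paper}
Suppose that the mean oscillation of $u$ on balls of radius $R\ge1$ is at most $R^\alpha$. For $|h|\le2$, the averages of $w=u(\cdot+h)-u$ at scale $R$ are then $O(R^{\alpha-1})$, hence at most $\frac14$ for one fixed $R$. This forces a weighted $L^2$ norm of $(w-\frac14)_+$ to decay exponentially in time, up to small errors from $A-a$, from $f$ and from distant points. As a result the oscillation on the unit ball is at most $\frac12$. After scaling, a Campanato seminorm of $u$ is bounded by half of itself plus the data, which proves the theorem.

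The idea that dissipation controls a finite difference because its averages are small comes from the nonlinear lower bounds of Constantin and Vicol \cite{CV}, as used pointwise for smooth solutions in \cite{CTV}. The energy identity for truncations, with its term coupling the two sides of the level, is the usual one from \cite{CCV}; for truncated differences it appears in \cite[Section 4]{BLSta}. The final absorption follows Simon \cite{S}. What we have not seen elsewhere is that one truncation, with one weight, replaces both the regularity theory of the translation invariant equation and the perturbation argument. The only results quoted in the proof of Theorem \ref{main} are the fractional Sobolev inequality and the elementary Lemma \ref{absorb}.

Section \ref{sec2} fixes notation and tools. Sections \ref{sec3} and \ref{sec4} contain the two energy estimates, and Section \ref{sec5} proves Theorem \ref{main}. Appendix \ref{app}, which the proof does not use, gives the example announced in Remark \ref{radii}.

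\section{Preliminaries and Notations}\label{sec2}
We fix $\alpha$ as in \eqref{alpha}. Unless stated otherwise, $c\ge1$ depends only on $n,s,q,r,\lambda,\alpha$.
\begin{enumerate}
\item For $z_0=(x_0,t_0)$ we set $I_\rho(t_0)=(t_0-\rho^{2s},t_0]$ and $Q_\rho(z_0)=B_\rho(x_0)\times I_\rho(t_0)$. A centre at the origin is omitted. The mean of $u(\cdot,t)$ over $B$ is $\overline u_B(t)$.
\item $[u]_{C^{\alpha,\frac\alpha{2s}}(Q)}$ is the supremum of $|u(x,t)-u(x',t')|/(|x-x'|^\alpha+|t-t'|^{\frac{\alpha}{2s}})$ over $Q$.
\item $L^1_{2s}(\R^n)=L^1(\R^n;(1+|y|)^{-n-2s}dy)$, and
\[
\Tail(u,z_0,\rho,\tau)=\esup_{t\in[t_0-\tau,t_0]}\rho^{2s}\int_{\R^n\setminus B_\rho(x_0)}\frac{|u(y,t)|}{|y-x_0|^{n+2s}}\dy .
\]
\item For a function $g$ of the space variable we write
\[
Dg(x,y)=g(x)-g(y),\qquad d\mu=\frac{dx\dy}{|x-y|^{n+2s}},\qquad\Gamma(g)(x)=\int_{\R^n}\frac{|Dg(x,y)|^2}{|x-y|^{n+2s}}\dy .
\]
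\item $[g]^2_{W^{s,2}(B)}=\iint_{B\times B}|Dg|^2\dmu$ and $\|g\|_{V(B\times I)}=\sup_{t\in I}\|g\|_{L^2(B)}+\big(\int_I[g]_{W^{s,2}(B)}^2\dt\big)^{1/2}$.
\end{enumerate}
We call $u\in C(\overline I;L^2(\R^n))\cap L^2(I;W^{s,2}(B))$ an \emph{$L^2$-solution} in $Q=B\times I$ if $f\in L^{q,r}(Q)$ and \eqref{weak} holds for $t_1,t_2\in I$ and $g$ compactly supported in $B$. We then write $\langle\partial_tu,g\rangle=\int fg\dx-\E_A(u,g)$. For $\rho,L>0$, the scaling
\begin{equation}\label{scaling}
\tilde u(x,t)=L^{-1}u(x_0+\rho x,t_0+\rho^{2s}t),\qquad\tilde\Phi(\xi)=L^{-1}\Phi(L\xi),
\end{equation}
with the same change of variables in $A$, preserves \eqref{structure} and \eqref{close}. It multiplies the $L^{q,r}$ norm of the right-hand side by $\rho^\gamma/L$.

For an $L^2$-solution $u$ and $z=(x,t)$ we measure the spatial oscillation by
\[
\omega(z,\rho)=\Big(\fint_{B_\rho(x)}|u(y,t)-\overline u_{B_\rho(x)}(t)|^2\dy\Big)^{\frac12},\qquad N(z,\rho)=\sup_{R\ge\rho}R^{-\alpha}\omega(z,R).
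\]
Clearly
\begin{equation}\label{trivial}
N(z,\rho)\le c\rho^{-\alpha-\frac n2}\|u(\cdot,t)\|_{L^2(\R^n)}.
\end{equation}
The means over $B_R(x)$ and $B_{R'}(x)$ differ by at most $2^n\omega(z,R)$ when $R/2\le R'\le R$. Summing over dyadic radii, as in Campanato \cite{C}, gives
\begin{equation}\label{means}
|\overline u_{B_R(x)}(t)-\overline u_{B_\rho(x)}(t)|\le cR^\alpha N(z,\rho),\qquad 0<\rho\le R.
\end{equation}
Hence, for $b=\overline u_{B_1}(t)$ and $R\ge1$,
\begin{equation}\label{growth}
\Big(\fint_{B_R}|u-b|^2\dy\Big)^{\frac12}+R^{2s}\int_{\R^n\setminus B_R}\frac{|u-b|}{|y|^{n+2s}}\dy\le cR^\alpha N((0,t),1).
\end{equation}
Here the bound for the second term follows from that for the first by summing over dyadic annuli, since $\alpha<2s$. We shall twice use the identity
\begin{equation}\label{identity}
Dv\,D(\psi^2v)=|D(\psi v)|^2-v(x)v(y)|D\psi|^2 .
\end{equation}

The first two lemmas allow us to test the equation.

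\begin{lem}\label{embed}
We have $\|g\|_{L^{q',r'}(Q_\rho)}\le c(n,s,q,r,\rho)\|g\|_{V(Q_\rho)}$, where primes denote conjugate exponents.
\end{lem}
\begin{proof}
Let $\theta=\frac n{2sq}$, so that $\theta r'<1$ by \eqref{forcing}. H\"older's inequality and the Sobolev embedding $W^{s,2}(B_\rho)\subset L^{\frac{2n}{n-2s}}(B_\rho)$ \cite[Theorem 6.7]{DPV} give $\|g\|_{L^{2q'}(B_\rho)}\le c\|g\|_{W^{s,2}(B_\rho)}^\theta\|g\|_{L^2(B_\rho)}^{1-\theta}$. Raise this to the power $r'$, integrate in time and apply H\"older's inequality.
\end{proof}

\begin{lem}[Chain rule]\label{chain}
Let $w$ be an $L^2$-solution in $B\times I$, or a difference of two, possibly with different $A$ and $f$. Let $\psi$ be Lipschitz with compact support in $B$, and let $G\in C^1(\R)$ have a Lipschitz derivative. Then $t\mapsto\int\psi^2G(w)\dx$ is absolutely continuous, with derivative $\langle\partial_tw,\psi^2G'(w)\rangle$.
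\end{lem}
\begin{proof}
Lowering $q$ and $r$ while keeping \eqref{forcing}, we may assume them finite. Let $X$ consist of the functions in $W^{s,2}(\R^n)$ vanishing outside $\supp\psi$. Then $\partial_tw=F_1+F_2$ with $F_1\in L^2(I;X^*)$ and $F_2\in L^{q,r}$. The formula is classical for the time mollifications $w^\epsilon$, and $\partial_tw^\epsilon=F_1^\epsilon+F_2^\epsilon$. On interior time intervals, $\psi^2G'(w^\epsilon)$ tends to $\psi^2G'(w)$ in $L^2$ and is bounded in $L^2(X)$ and, by Lemma \ref{embed}, in $L^{q',r'}$. It therefore converges weakly in both spaces, while $F_i^\epsilon\to F_i$ strongly. So the integrated formula passes to the limit.
\end{proof}

The next lemma describes our weight. Weights with the decay of the kernel are standard for the fractional heat equation; see \cite{BSV}.

\begin{lem}\label{weight}
For $M>0$, the function $\varphi(x)=(1+|x|/M)^{-\frac{n+2s}2}$ satisfies $\Gamma(\varphi)\le cM^{-2s}\varphi^2$.
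\end{lem}
\begin{proof}
By scaling, let $M=1$. Put $d=(1+|x|)/2\ge\frac12$. On $B_d(x)$ we have $|\nabla\varphi|\le c\varphi(x)/d$, and for $y$ outside this ball we use $|D\varphi|^2\le2\varphi(x)^2+2\varphi(y)^2$. Thus
\[
\Gamma(\varphi)(x)\le cd^{-2s}\varphi(x)^2+2d^{-n-2s}\|\varphi\|_{L^2(\R^n)}^2\le c\varphi(x)^2.\qedhere
\]
\end{proof}

\begin{lem}[{\cite[Lemma 6.1]{G}}]\label{absorb}
Let $\Psi\ge0$ be bounded on $[\sigma_0,\sigma_1]$ and let $C,\kappa>0$. If $\Psi(\sigma)\le\frac12\Psi(\sigma')+C(\sigma'-\sigma)^{-\kappa}$ whenever $\sigma_0\le\sigma<\sigma'\le\sigma_1$, then $\Psi(\sigma_0)\le c(\kappa)C(\sigma_1-\sigma_0)^{-\kappa}$.
\end{lem}

\section{Caccioppoli-type estimate in terms of the spatial oscillation}\label{sec3}
The spatial oscillation controls both the energy and the oscillation in time. To see this we subtract a weighted mean, following Giaquinta and Struwe \cite{GS}. Condition \eqref{close} is not needed here.

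\begin{lem}\label{cacc}
If $u$ is an $L^2$-solution in $Q_{5\rho}(z_0)$, then for some constant $b\in\R$,
\[
\rho^{-\frac n2}\|u-b\|_{V(Q_{4\rho}(z_0))}\le c\rho^\alpha\Big(\fint_{I_{5\rho}(t_0)}N((x_0,t),\rho)^2\dt\Big)^{\frac12}+c\rho^\gamma\|f\|_{L^{q,r}(Q_{5\rho}(z_0))}.
\]
\end{lem}
\begin{proof}
By \eqref{scaling}, let $z_0=0$ and $\rho=1$. Write $S(t)=N((0,t),1)$ and $S_0=\|S\|_{L^2(I_5)}+\|f\|_{L^{q,r}(Q_5)}$. Fix $\psi\in C_c^\infty(B_{9/2})$ with $0\le\psi\le1$ and $\psi=1$ on $B_4$, and set
\[
m(t)=\frac{\int\psi^2u\dx}{\int\psi^2\dx},\qquad v=u-m(t).
\]
By \eqref{growth}, $|m-\overline u_{B_1}|\le cS$ and $\|v\|_{L^2(B_5)}+\|v\|_{L^1_{2s}(\R^n)}\le cS$. Also $\Gamma(\psi)\le c(1+|x|)^{-n-2s}$. Splitting the first integral below into $B_5\times B_5$ and its complement, we get
\begin{equation}\label{cut}
\iint_{\R^{2n}}|v(x)v(y)||D\psi|^2\dmu\le cS^2,\qquad\iint_{\R^{2n}}|v(x)||D\psi|^2\dmu\le cS.
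\end{equation}
By \eqref{structure}, $A\,\Phi(Du)=K\,Dv$ for a function $K$ with $\lambda^{-2}\le K\le\lambda^2$.

\smallskip\noindent
\textbf{Estimate of $v$.} Since $\int\psi^2v^2=\int\psi^2u^2-m^2\int\psi^2$, Lemma \ref{chain}, \eqref{identity} and \eqref{cut} give
\[
\frac12\frac d{dt}\int\psi^2v^2\dx=\langle\partial_tu,\psi^2v\rangle\le-\lambda^{-2}[\psi v]^2_{W^{s,2}(\R^n)}+cS^2+\int|f||\psi v|\dx .
\]
Multiply by $\eta(t)^2$, where $\eta$ is a cutoff with $\eta(-5^{2s})=0$ and $\eta=1$ on $I_4$, and integrate. Using $\int\psi^2v^2\le cS^2$ and Lemma \ref{embed}, we find $\|\eta\psi v\|_{V(Q_5)}^2\le cS_0^2+cS_0\|\eta\psi v\|_{V(Q_5)}$, and the same bound for $\int_{I_4}[\psi v]^2_{W^{s,2}(\R^n)}\dt$. Therefore
\begin{equation}\label{vbound}
\|v\|^2_{V(Q_4)}+\int_{I_4}[\psi v]^2_{W^{s,2}(\R^n)}\dt\le cS_0^2 .
\end{equation}

\noindent
\textbf{Estimate of $m$.} We have $m'\int\psi^2=\langle\partial_tu,\psi^2\rangle$ and
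\[
Dv\,D(\psi^2)=2D(\psi v)D\psi-(v(x)+v(y))|D\psi|^2 .
\]
So \eqref{cut} gives $|m'|\le c\big([\psi v]_{W^{s,2}(\R^n)}+S+\|f(\cdot,t)\|_{L^1(B_5)}\big)$. By \eqref{vbound}, $\int_{I_4}|m'|\dt\le cS_0$, and the lemma holds with $b=m(0)$.
\end{proof}

\section{Improvement of oscillation for kernel coefficients close to translation invariant ones}\label{sec4}
Fix $0\le\zeta\in C_c^\infty(B_1)$ with $\int\zeta=1$, and put $\zeta_R=R^{-n}\zeta(\cdot/R)$. We first show that the energy controls the part of a function lying above its averages.

\begin{lem}\label{gap}
Let $0<R\le H$ and $B=B_{4H}$. Let $\psi$ be Lipschitz and vanish outside $B_H$, and let $\lambda^{-2}\le K(x,y)\le\lambda^2$. If $w\in W^{s,2}(B)$ and $k\in\R$ satisfy $\zeta_R*w\le k$ in $B_H$, then $W=(w-k)_+$ satisfies
\[
\iint_{B\times B}K\,Dw\,D(\psi^2W)\dmu\ge\frac1{cR^{2s}}\int_B\psi^2W^2\dx-c\int_BW^2\,\Gamma(\psi)\dx .
\]
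\end{lem}
\begin{proof}
Let $Z=(k-w)_+$, so that $w-k=W-Z$ and $WZ=0$. Then $-DZ\,D(\psi^2W)\ge\psi(x)^2W(x)Z(y)$. Moreover $|D(\psi W)|^2\ge\frac12\psi(x)^2|DW|^2-W(y)^2|D\psi|^2$, because $D(\psi W)=\psi(x)DW+W(y)D\psi$. With \eqref{identity} this gives
\begin{equation}\label{point}
Dw\,D(\psi^2W)\ge\psi(x)^2P(x,y)-2\big(W(x)^2+W(y)^2\big)|D\psi|^2,
\end{equation}
where $P=\frac12|DW|^2+W(x)Z(y)\ge0$. Expanding the square,
\[
P(x,y)\ge\tfrac12W(x)^2+W(x)(k-w(y)).
\]
Hence, for $x\in B_H$,
\[
\int_B\frac{P(x,y)}{|x-y|^{n+2s}}\dy\ge\frac{1}{cR^{2s}}\int\zeta_R(x-y)P(x,y)\dy\ge\frac{W(x)^2}{2cR^{2s}} .
\]
It remains to multiply \eqref{point} by $K$ and integrate.
\end{proof}

The following lemma is the main step of the proof.

\begin{lem}\label{half}
There are $H\ge2$ and $\delta\in(0,1)$, depending only on $n,s,q,r,\lambda,\alpha$, with the following property. If $u$ is an $L^2$-solution in $Q_{6H}$, $A$ is $\delta$-invariant on $Q_{6H}$, and
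\[
\|f\|_{L^{q,r}(Q_{6H})}\le\delta,\qquad\sup_{z\in Q_{6H}}N(z,1)\le1,
\]
then $\omega(0,1)\le\frac12$.
\end{lem}
\begin{proof}
We choose numbers $2\le R\le M\le H/2$ and then $\delta$, in this order. The constants $c$ are independent of $H$ and $\delta$, while $C_H$ may also depend on $H$. Write $B=B_{4H}$ and $I=I_{4H}$. For $|h|\le2$ let
\[
u_h(x,t)=u(x+h,t),\qquad w=u_h-u,\qquad W=\big(w-\tfrac14\big)_+ .
\]
All bounds below are uniform in $h$.

\smallskip\noindent
\textbf{Step 1: Size and averages of $w$.} Let $z=(x,t)\in B\times I$. Then $\|w(\cdot,t)\|_{L^2(B_1(x))}\le c\,\omega(z,3)\le c$, so covering $B$ by unit balls gives
\begin{equation}\label{crude}
\int_BW^2\dx\le cH^n\qquad(t\in I).
\end{equation}
Moving the difference onto the mollifier,
\[
\zeta_R*w(x,t)=\int\big(\zeta_R(x+h-y)-\zeta_R(x-y)\big)\big(u(y,t)-\overline u_{B_{2R}(x)}(t)\big)\dy\le\frac cR\,\omega(z,2R)\le cR^{\alpha-1}.
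\]
Since $\alpha<1$, we can fix $R$ so that $\zeta_R*w\le\frac14$ in $B\times I$.

\smallskip\noindent
\textbf{Step 2: The translation invariant part.} Let $\varphi$ be the weight of Lemma \ref{weight} and $\tau$ its value on $\partial B_H$, so that $\tau^2\le(M/H)^{n+2s}$. Put
\[
\psi=(\varphi-\tau)_+,\qquad g=\psi^2W,\qquad Y(t)=\int\psi^2W^2\dx .
\]
Then $\psi$ vanishes outside $B_H$, and $\psi\ge1/c$ on $B_1$ because $H\ge2M\ge2$. Since $|D\psi|\le|D\varphi|$ and $\varphi\le\psi+\tau$,
\[
\Gamma(\psi)\le cM^{-2s}(\psi^2+\tau^2).
\]
Let $a=a(x-y,t)$ be as in \eqref{close}. By \eqref{structure}, $a\,(\Phi(Du_h)-\Phi(Du))=K\,Dw$ with $\lambda^{-2}\le K\le\lambda^2$. We apply Lemma \ref{gap} and fix $M$, a large multiple of $R$, so that the term $cM^{-2s}Y$ is absorbed. From now on $c$ may depend on $R$ and $M$. Using \eqref{crude} for the term with $\tau^2$, we obtain
\begin{equation}\label{good}
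\iint_{B\times B}a\,\big(\Phi(Du_h)-\Phi(Du)\big)Dg\dmu\ge2\nu Y-cH^{-2s}
\end{equation}
for a.e. $t\in I$, with $\nu=\nu(n,s,\lambda,\alpha)>0$.

\smallskip\noindent
\textbf{Step 3: The errors.} Let $v$ be $u$ or $u_h$. It is an $L^2$-solution in $Q_{5H}$, with correspondingly translated data $A_v$ and $f_v$, and it satisfies $N((0,t),1)\le1$ for $t\in I_{5H}$. In both cases $|A_v-a|\le\delta$ on $B\times B\times I$, with the same $a$. We write
\begin{equation}\label{split}
\langle\partial_tv,g\rangle=-\iint_{B\times B}a\,\Phi(Dv)Dg\dmu+J_1(v)+J_2(v),
\end{equation}
where
\begin{align*}
J_1(v)&=\int f_vg\dx+\iint_{B\times B}(a-A_v)\Phi(Dv)Dg\dmu,\\
J_2(v)&=-\iint_{\R^{2n}\setminus(B\times B)}A_v\Phi(Dv)Dg\dmu .
\end{align*}

\noindent
\textbf{Estimate of $J_1$.} Lemma \ref{cacc} with $\rho=H$ gives $\int_I[v]^2_{W^{s,2}(B)}\dt\le C_H$ for both choices of $v$. Together with \eqref{crude}, this implies $\|g\|_{V(B\times I)}\le C_H$. By Lemma \ref{embed} and H\"older's inequality,
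\begin{equation}\label{J1}
\int_I|J_1(v)|\dt\le C_H\delta .
\end{equation}

\noindent
\textbf{Estimate of $J_2$.} Only pairs with one point in $B_H$ and the other outside $B$ contribute. With $b=\overline v_{B_1}(t)$, the tail bound in \eqref{growth} gives
\[
|J_2(v)|\le cH^{-2s}\int_{B_H}\big(|v-b|+H^\alpha\big)\psi^2W\dx .
\]
Summing the first bound in \eqref{growth} over dyadic annuli,
\[
\int_{B_H}\varphi^2\big(|v-b|+H^\alpha\big)^2\dx\le c\sum_{1\le2^j\le2H}2^{-j(n+2s)}\,2^{jn}H^{2\alpha}\le cH^{2\alpha}.
\]
Since $\psi\le\varphi$, the Cauchy--Schwarz and Young inequalities yield
\begin{equation}\label{J2}
|J_2(v)|\le cH^{\alpha-2s}Y^{\frac12}\le\tfrac\nu2Y+cH^{2\alpha-4s}.
\end{equation}

\noindent
\textbf{Step 4: Conclusion.} By Lemma \ref{chain}, $\frac12Y'=\langle\partial_tu_h-\partial_tu,g\rangle$. So \eqref{good}, \eqref{split} and \eqref{J2} give
\[
Y'+2\nu Y\le c\big(H^{-2s}+H^{2\alpha-4s}\big)+2|J_1(u)|+2|J_1(u_h)|\quad\text{a.e. in }I.
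\]
We multiply by $e^{2\nu t}$ and integrate over $I$. By \eqref{crude} and \eqref{J1},
\begin{equation}\label{small}
\int_{B_1}W(x,0)^2\dx\le cY(0)\le c\big(H^ne^{-2\nu H^{2s}}+H^{-2s}+H^{2\alpha-4s}\big)+C_H\delta\eqqcolon\epsilon .
\end{equation}
Finally, $w_+^2\le\frac18+2W^2$. Using the symmetry in $x$ and $y$, writing $y=x+h$ and integrating \eqref{small} over $h\in B_2$, we get
\[
\omega(0,1)^2=\fint_{B_1}\fint_{B_1}\big(u(y,0)-u(x,0)\big)_+^2\dx\dy\le\frac18+c\epsilon .
\]
Since $\alpha<2s$, the right-hand side is at most $\frac14$ if we take first $H$ large and then $\delta$ small.
\end{proof}

\section{Higher H\"older regularity by absorption}\label{sec5}
\noindent
\textbf{Proof of Theorem \ref{main}.} Let $H$ and $\delta$ be given by Lemma \ref{half}. By \eqref{scaling} we may assume that $z_0=0$, $\rho_0=1$, and that the sum in parentheses in \eqref{est} equals $1$. Decreasing $\rho_*$, we may also assume that $Q_{\rho_*}(\tilde z)\subset Q_{11/16}$ for all $\tilde z\in Q_{1/2}$. In this proof $c$ may depend on $\rho_*$.

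\smallskip\noindent
\textbf{Step 1: Removal of the tail.} As is customary (compare \cite{DKLN,P}), we move the tail to the right-hand side. Let $\theta\in\{1,\frac34\}$ and let $g$ be supported in $B_{\theta-1/16}$. The integrands of $\E_A(u\chi_{B_\theta},g)$ and $\E_A(u,g)$ differ only when one point lies in $\supp g$ and the other outside $B_\theta$. Hence the difference of the two forms is $\int Fg\dx$, where $F$ does not depend on $g$ and
\[
|F(x,t)|\le2\lambda^2\int_{\R^n\setminus B_\theta}\frac{|u(y,t)|}{|x-y|^{n+2s}}\dy\le c\quad\text{a.e. in }Q_{\theta-1/16}.
\]
So $u\chi_{B_\theta}$ is an $L^2$-solution in $Q_{\theta-1/16}$ with right-hand side $f+F$.

For $\theta=1$, Lemma \ref{cacc} with $\rho=\frac3{16}$ and \eqref{trivial} give $\|u-b\|_{V(Q_{3/4})}\le c$. Here $|b|\le c$, since $\|u\|_{L^2(Q_1)}\le1$. We now take $\theta=\frac34$ and rename $u\chi_{B_{3/4}}$ and $f+F$ as $u$ and $f$. Thus $u$ is an $L^2$-solution in $Q_{11/16}$ with
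\begin{equation}\label{normal}
\sup_{t\in I_{11/16}}\|u(\cdot,t)\|_{L^2(\R^n)}+\|f\|_{L^{q,r}(Q_{11/16})}\le c .
\end{equation}

\noindent
\textbf{Step 2: Absorption.} Fix $\tilde z\in Q_{1/2}$ and $\epsilon>0$, and let
\[
\Psi(\sigma)=\sup_{z\in Q_\sigma(\tilde z)}N(z,\epsilon),\qquad\rho_*/2\le\sigma\le\rho_* .
\]
This function is bounded, by \eqref{trivial} and \eqref{normal}. Let $\rho_*/2\le\sigma<\sigma'\le\rho_*$, $z\in Q_\sigma(\tilde z)$ and $\rho\ge\epsilon$.

Suppose first that $Q_{6H\rho}(z)\subset Q_{\sigma'}(\tilde z)$. We apply \eqref{scaling} at $z$ with
\[
L=\rho^\alpha\big(\Psi(\sigma')+\delta^{-1}\|f\|_{L^{q,r}(Q_{11/16})}+1\big).
\]
Since $\epsilon\le\rho\le1$ and $\alpha\le\gamma$, the rescaled solution satisfies the hypotheses of Lemma \ref{half}. Hence $\omega(z,\rho)\le L/2$, and so
\[
\rho^{-\alpha}\omega(z,\rho)\le\tfrac12\Psi(\sigma')+c .
\]
If the inclusion fails, then $6H\rho>\sigma'-\sigma$ or $(6H\rho)^{2s}>(\sigma')^{2s}-\sigma^{2s}$. In both cases $\rho\ge(\sigma'-\sigma)^{1/s}/c$, so \eqref{trivial} and \eqref{normal} give $\rho^{-\alpha}\omega(z,\rho)\le c(\sigma'-\sigma)^{-\kappa}$ with $\kappa=(\alpha+\frac n2)/s$. Taking the supremum over $z$ and $\rho$,
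\[
\Psi(\sigma)\le\tfrac12\Psi(\sigma')+c(\sigma'-\sigma)^{-\kappa}.
\]
Lemma \ref{absorb} now bounds $\Psi(\rho_*/2)$ independently of $\epsilon$ and $\tilde z$. That is,
\begin{equation}\label{camp}
N(z,\epsilon)\le c\quad\text{for all }\epsilon>0,\ \tilde z\in Q_{1/2}\text{ and }z\in Q_{\rho_*/2}(\tilde z).
\end{equation}

\noindent
\textbf{Step 3: H\"older continuity.} By \eqref{means} and \eqref{camp}, the means $\overline u_{B_\rho(x)}(t)$ converge as $\rho\to0$ at every $(x,t)\in Q_{1/2}$. The limit is a representative of $u$, and it satisfies
\begin{equation}\label{pointwise}
|u(x,t)-\overline u_{B_\rho(x)}(t)|\le c\rho^\alpha\quad\text{for all }\rho>0 .
\end{equation}
Taking $\rho=1$ and using \eqref{normal}, we get $|u|\le c$ in $Q_{1/2}$.

Let $z=(x,t)$ and $z'=(x',t')$ be distinct points of $Q_{1/2}$ with $t'\le t$, and put $\rho=|x-x'|+|t-t'|^{\frac1{2s}}$. We must show that $|u(z)-u(z')|\le c\rho^\alpha$. If $\rho>\rho_*/10$, this follows from $|u|\le c$. Otherwise Lemma \ref{cacc}, \eqref{normal} and \eqref{camp} give a constant $b$ with $\|u-b\|_{V(Q_{4\rho}(z))}\le c\rho^{\frac n2+\alpha}$. So both $\overline u_{B_\rho(x)}(t)$ and $\overline u_{B_\rho(x')}(t')$ lie within $c\rho^\alpha$ of $b$, and \eqref{pointwise} completes the proof. \qed

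\appendix
\section{Necessity of a lower bound on the radii}\label{app}
Let $n=2$, $s=\alpha=\frac34$, $q=8$, $r=\infty$, $\Phi(\xi)=\xi$ and $\Omega_T=B_1\times(0,2)$. Then $\gamma=\frac54$, so $\alpha<\min\{\gamma,1\}$. We construct a stationary singular solution in the spirit of Meyers \cite{M}, and then run through approximations of it as $t\downarrow1$.

\begin{lem}
There are $\lambda$, $A$, $f\in L^{8,\infty}(\Omega_T)=L^\infty(0,2;L^8(B_1))$ and a local weak solution $u\notin C^{\alpha,\frac\alpha{2s}}_{\rm loc}(\Omega_T)$ to \eqref{eq} such that every $\tilde z\in\Omega_T$ has a radius $\rho>0$ with $A\equiv1$ on $B_\rho(\tilde x)\times B_\rho(\tilde x)\times[\tilde t-\rho^{2s},\tilde t]$.
\end{lem}
\begin{proof}
\textbf{Step 1: A singular solution.} Identify $\R^2$ with $\mathbb C$ and let $U(x)=x|x|^{-1/2}$, so that $U(x\tau)=U(x)U(\tau)$. Let $b$ be a bounded real function, constant near $1$, with $b(\tau)=b(\overline\tau)=b(1/\tau)$. For $x\ne0$, the substitution $y=x\tau$ gives
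\[
\pv\int\frac{U(x)-U(y)}{|x-y|^{7/2}}\,b(y/x)\dy=\ell(b)\frac{U(x)}{|x|^{3/2}},\qquad \ell(b)=\pv\int\frac{1-\operatorname{Re}U(\tau)}{|1-\tau|^{7/2}}\,b(\tau)\,d\tau .
\]
Let $E_\pm$ be a small disc centred at $\pm4$, and let $b_\pm$ be the indicator function of $E_\pm\cup\{1/\tau:\tau\in E_\pm\}$. Substituting $\tau\mapsto1/\tau$ in the second piece,
\[
\ell(b_\pm)=\int_{E_\pm}\operatorname{Re}\Big[1-U(\tau)+|\tau|^{-\frac12}\big(1-U(\tau)^{-1}\big)\Big]\frac{d\tau}{|1-\tau|^{7/2}} .
\]
The bracket equals $-\frac34$ at $\tau=4$ and $\frac{15}4$ at $\tau=-4$, so $\ell(b_+)<0<\ell(b_-)$. Hence $\ell(b)=0$ for $b=1+(\lambda-1)b_\pm$, with a suitable sign and some $\lambda\ge1$.

Put $A_\infty(x,y)=b(y/x)$ and $u_\infty=\operatorname{Re}U\in W^{1,2}_{\rm loc}(\R^2)\cap L^1_{2s}(\R^2)$. Then $\E_{A_\infty}(u_\infty,g)=0$ for $g\in C_c^\infty(B_1\setminus\{0\})$. Since $2s<n$, a point has zero capacity, so this extends to the closure $X$ of $C_c^\infty(B_1)$ in $W^{s,2}(\R^2)$.

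\smallskip\noindent
\textbf{Step 2: Approximation.} Let $A_j=1$ for $|x-y|\le1/j$ and $A_j=A_\infty$ otherwise. By the Lax--Milgram theorem there is $u_j\in u_\infty+X$ with $\E_{A_j}(u_j,\cdot)=0$ on $X$. Testing both equations with $u_j-u_\infty$ gives
\[
[u_j-u_\infty]^2_{W^{s,2}(\R^2)}\le\lambda^2\iint_{(B_2\times B_2)\cap\{|x-y|\le1/j\}}|Du_\infty|^2\dmu\longrightarrow0 .
\]
By the Sobolev inequality, $u_j\to u_\infty$ in $L^8(B_1)$. Since $u_\infty\notin C^\alpha(B_{1/2})$, there are indices $j_m$ with $[u_{j_m}]_{C^\alpha(B_{1/2})}\ge4^m$, where the value $\infty$ is allowed.

\smallskip\noindent
\textbf{Step 3: The parabolic example.} For $t\in T_m=(1+2^{-m-1},1+2^{-m}]$, $m\ge1$, set
\[
A(x,y,t)=A_{j_m}(x,y),\qquad u(x,t)=\dist(t,\R\setminus T_m)\,u_{j_m}(x).
\]
At all other times set $A=1$ and $u=0$. Then $u$ is bounded in time with values in $W^{s,2}(B_1)\cap L^1_{2s}(\R^2)$, and Lipschitz with values in $L^8(B_1)$. It solves \eqref{eq}, also in the sense of \cite{BKK}, with $f=\partial_tu\in L^\infty(0,2;L^8(B_1))$. For every $\tilde t$, the coefficient equals $1$ or a single $A_j$ on a short interval ending at $\tilde t$. So $A\equiv1$ on all sufficiently small backward cylinders at $\tilde z$. However, $[u(\cdot,t)]_{C^\alpha(B_{1/2})}\ge2^{m-2}$ at the midpoint $t$ of $T_m$.
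\end{proof}

\end{document}
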